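\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib,notitlepage]{revtex4-1}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{A Fully Critical Scalar Sector for the Asymptotically Safe Conformal $U(1)'$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a classically conformal $U(1)'$ extension of the Standard Model, the strongest boundary condition motivated by asymptotic safety (AS) sets all three quartic couplings and all three of their beta functions to zero at one UV scale. Earlier studies found this incompatible with radiative symmetry breaking. Five of the six conditions had been met, with a $Z'$ coupled to at most two generations. We show that all six can be met, with Coleman-Weinberg and electroweak symmetry breaking, in the minimal flavour-universal $B-L$ model. The new ingredient is the Dirac neutrino Yukawa coupling, which cancels the kinetic mixing in the portal beta function. We prove that the one-loop renormalization group (RG) equations have such solutions at weak $U(1)'$ coupling, for any Dirac flavour structure and any heavy neutrino spectrum above $M_{Z'}/4$ allowed by the boundary condition. The required kinetic mixing is obtained in closed form. The solutions obey a sum rule connecting the Higgs and neutrino masses, which limits degenerate heavy neutrinos to about $3\times10^6$ GeV.
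\end{abstract}
\maketitle

\section{Introduction}

The Standard Model (SM) explains neither the smallness of the electroweak (EW) scale nor the near vanishing of the Higgs quartic coupling and its beta function close to the Planck scale. Classical conformal symmetry \cite{Bardeen}, broken by the Coleman-Weinberg (CW) mechanism \cite{CW}, addresses the first question. Asymptotic safety (AS) of gravity addresses the second \cite{SW}. Wang, Sage, Steele and Mann \cite{WSSM} combined the two ideas in a leptophobic $U(1)'$ model with a complex singlet. They found numerical solutions in which the Higgs, portal and singlet couplings $\lambda_1,\lambda_2,\lambda_3$ vanish at a transition scale $M_{UV}$, together with $\beta_{\lambda_1}$ and $\beta_{\lambda_3}$.

Those solutions have two limitations. The $Z'$ can couple to at most two generations, and the sixth condition, $\beta_{\lambda_2}(M_{UV})=0$, was found not to be viable. For the latter reason the gravity contribution to the portal running had to be assumed negative. It has since been calculated and is positive, as for the other quartic couplings \cite{EHLY}.

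The six conditions together also express the multiple point principle \cite{FN}. Kawana \cite{Kawana} imposed them on the conformal $B-L$ model \cite{IOO}. He neglected the Dirac neutrino Yukawa couplings and concluded that the conditions must be relaxed for symmetry breaking to occur. Other studies impose less. In the flatland scenario \cite{IO,CJL,HIO1,HIO2} and its AS version \cite{HTY}, the beta functions are not required to vanish, and three generations are then possible \cite{HIO2}. A recent AS analysis of the $B-L$ model \cite{KPZ} applies criticality to the Higgs coupling and takes the other two quartic couplings as inputs.

In this article we construct solutions that satisfy all six conditions and break both symmetries radiatively. To our knowledge they are the first in this class of models. They have three generations with equal charges, seesaw neutrino masses and no spectator fermions. The starting observation is that the Dirac Yukawa coupling competes in $\beta_{\lambda_2}$ with the $U(1)'$ couplings only, so it matters even when it is very small. Its contribution can cancel that of kinetic mixing at $M_{UV}$. Below $M_{UV}$, the running of hypercharge changes the kinetic mixing. This drives the portal negative and also brings the singlet coupling back through zero.

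The model is defined in section II. Section III contains the boundary conditions, the existence result and its proof. Section IV derives the mass relations and discusses signatures, and section V summarizes the results and their limitations.

\section{Model Building}

We gauge $B-L$ with the charges of Table \ref{charges}. Three right-handed neutrinos cancel the anomalies, and all SM Yukawa couplings are allowed. The scalar potential and the neutrino interactions are
\begin{align}
V&=\lambda_1(H^\dagger H)^2+\lambda_2|S|^2H^\dagger H+\lambda_3|S|^4,\\
L_\nu&=-Y_M^{ij}\,\overline{\nu^c_{Ri}}\,\nu_{Rj}S-Y_D^{\alpha i}\,\bar l_{L\alpha}\tilde H\nu_{Ri}+{\rm h.c.}
\end{align}
The Abelian part of the covariant derivative is
\begin{equation}
D_\mu=\partial_\mu-iY(g_YB_\mu+g_mB'_\mu)-ig'(B-L)B'_\mu .
\end{equation}
The couplings are named as in Ref.~\cite{WSSM}. We change the charges because the $Y_D$ term is not gauge invariant in the leptophobic model.

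\begin{table}[h]
\caption{Charge assignments, common to all three generations.}
\label{charges}
\begin{tabular}{|c||c|c|c|c|c|c||c|c|}
\hline
 & $q_L$ & $u_R$ & $d_R$ & $l_L$ & $e_R$ & $\nu_R$ & $H$ & $S$\\
\hline\hline
$Y$ & $1/6$ & $2/3$ & $-1/3$ & $-1/2$ & $-1$ & $0$ & $1/2$ & $0$\\
\hline
$B-L$ & $1/3$ & $1/3$ & $1/3$ & $-1$ & $-1$ & $-1$ & $0$ & $2$\\
\hline
\end{tabular}
\end{table}

We write $X=Y_M^\dagger Y_M$ and $K=Y_D^\dagger Y_D$, and denote the eigenvalues of $X/g'^2$ by $r_i$. With $\langle S\rangle=v_1/\sqrt2$, the $Z'$ and heavy neutrino masses are
\begin{equation}
M_{Z'}=2g'v_1,\qquad M_i^2=\tfrac12 r_iM_{Z'}^2 .
\label{masses}
\end{equation}

\section{Renormalization Group Analysis}

Gravity adds a term $\frac{a_j}{8\pi}\frac{k^2}{M_p^2(k)}x_j$ to the beta function of each coupling $x_j$. We adopt the criterion of Refs.~\cite{SW,WSSM}: a quartic coupling with $a_j>0$ must vanish at $M_{UV}$ together with its matter beta function. Since $a_j>0$ for all three quartic couplings \cite{EHLY}, the boundary condition is
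\begin{equation}
\lambda_i(M_{UV})=\beta_{\lambda_i}(M_{UV})=0,\qquad i=1,2,3 .
\label{BC}
\end{equation}

Stability gives a second reason to include the portal condition. The running potential is positive when
\begin{equation}
\lambda_1>0,\qquad\lambda_3>0,\qquad\lambda_2>-2\sqrt{\lambda_1\lambda_3}.
\label{stable}
\end{equation}
Let $s=\ln(M_{UV}/\mu)$. Suppose that the other five conditions hold and $\beta_{\lambda_2}(M_{UV})>0$, as in Ref.~\cite{WSSM}. Then $\lambda_2$ is negative and linear in $s$, while $\lambda_1\lambda_3=O(s^4)$. Hence Eq.~\eqref{stable} fails immediately below $M_{UV}$.

Symmetry breaking is sequential. As in Refs.~\cite{WSSM,HTY}, the singlet potential is $V_S=\frac14\lambda_3G^4\varphi^4$, where $\varphi=\sqrt2|S|$ and $G=1+O(g'^2)$ is the wave-function factor. We evaluate the couplings at $\mu=2g'\varphi$. This form identifies $\lambda_3$ with the effective quartic coupling; the $\overline{\rm MS}$ coupling is discussed at the end of this section. If $\lambda_3$ crosses zero at $\mu_c$ with $\beta_{\lambda_3}>0$, then $V_S\simeq\frac14\beta_{\lambda_3}\varphi^4\ln(2g'\varphi/\mu_c)$ nearby, and there is a CW minimum with
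\begin{equation}
M_{Z'}\simeq e^{-1/4}\mu_c,\qquad m_S^2\simeq\beta_{\lambda_3}v_1^2 .
\label{CWmin}
\end{equation}
A negative portal then breaks the EW symmetry, with $M_H^2=2\lambda_1v^2=-\lambda_2v_1^2$ at the EW scale.

\medskip\noindent\emph{RG functions.} Define
\begin{equation}
b=\tfrac{41}{6},\qquad h=6Y_t^2-\tfrac92g_2^2-\tfrac32g_Y^2,\qquad P=96g'^4-16\,\tr X^2,
\end{equation}
and let $\hat\beta=16\pi^2\beta$. Of the charged fermion Yukawa couplings we keep only $Y_t$. At one loop $g_Y,g_2,g_3$ run as in the SM, with $\hat\beta_{g_Y}=bg_Y^3$, and
\begin{equation}
\begin{split}
\hat\beta_{g'}&=g'\left(12g'^2+\tfrac{32}{3}g'g_m+bg_m^2\right),\\
\hat\beta_{g_m}&=g_m\left[b(g_m^2+2g_Y^2)+12g'^2\right]+\tfrac{32}{3}g'(g_m^2+g_Y^2),\\
\hat\beta_{Y_t}&=\hat\beta^{SM}_{Y_t}+Y_t\left(\tr K-\tfrac{17}{12}g_m^2-\tfrac53g_mg'-\tfrac23g'^2\right),\\
\hat\beta_{Y_M}&=Y_M\left(4X+2\,\tr X-6g'^2\right)+Y_MK+K^TY_M,\\
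\hat\beta_{Y_D}&=Y_D\left(\tfrac12h+\tfrac32K+\tr K+2X-\tfrac34g_m^2-3g_mg'-6g'^2\right),\\
\hat\beta_{\lambda_1}&=\hat\beta^{SM}_{\lambda_1}+\lambda_2^2+\lambda_1(4\,\tr K-3g_m^2)
 +\tfrac38g_m^2(g_m^2+2g_2^2+2g_Y^2)-2\,\tr K^2,\\
\hat\beta_{\lambda_2}&=12g_m^2g'^2-16\,\tr(XK)
 +\lambda_2\left(h+12\lambda_1+4\lambda_2+8\lambda_3+2\,\tr K+4\,\tr X-24g'^2-\tfrac32g_m^2\right),\\
\hat\beta_{\lambda_3}&=P+2\lambda_2^2+\lambda_3\left(20\lambda_3+8\,\tr X-48g'^2\right).
\end{split}
\label{RG}
\end{equation}
For $Y_D=0$ these are the $B-L$ equations of Ref.~\cite{HIO2} in matrix form. The $Y_D$ terms are the usual seesaw contributions \cite{Antusch,Kawana}.

The first two terms of $\hat\beta_{\lambda_2}$ are central to what follows, and they can be checked from the supertrace $\frac12{\rm Str}\,\mathcal M^4$. The coefficient of $|S|^2H^\dagger H$ in $\tr\mathcal M^4$ is $8g_m^2g'^2$ for the neutral vectors, which have weight $3/2$. It is $16\,\tr(XK)$ for the neutrinos, which have weight $-1$. The neutrino term is displayed, and then dropped, in Eq.~(22) of Ref.~\cite{Kawana}.

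In terms of $w=-g_m/g'$, the first two lines of Eq.~\eqref{RG} become
\begin{equation}
\hat\beta_w=2bg_Y^2(w-w_0),\qquad
\hat\beta_{g'}=a(w)g'^3,\qquad
a(w)=\tfrac{964}{123}+b(w-w_0)^2,\qquad w_0=\tfrac{32}{41}.
\end{equation}
The three-generation flatland model of Ref.~\cite{HIO2} is the constant solution $w=w_0$. In general $w-w_0$ scales as $g_Y^2$. Writing $w_U=w(M_{UV})$ and $\delta=w_0-w_U$, we have exactly
\begin{equation}
w(s)=w_0-\delta\,u(s),\qquad u(s)=\frac1{1+\kappa s},\qquad\kappa=\frac{b\,g_Y^2(M_{UV})}{8\pi^2}.
\label{wsol}
\end{equation}
Since $Y_M$ is symmetric, Eq.~\eqref{RG} also gives
\begin{equation}
\hat\beta_P=384\,a(w)g'^6-64\,\tr\!\left[X^2\left(4X+2\,\tr X-6g'^2+2K\right)\right].
\label{betaP}
\end{equation}

\medskip\noindent\emph{SM input.} When the new couplings are switched off, the two conditions on $\lambda_1$ select the critical SM trajectory. On it $\lambda_1$ has a double zero with positive curvature at $M_{UV}\sim10^{18}$ GeV and is positive at lower scales \cite{Buttazzo}. Let $L=\ln(M_{UV}/\mu_c)$. The only other properties we use are
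\begin{equation}
\kappa L\le\tfrac23,\qquad -\tfrac12b\,g_Y^2(M_{UV})\le h(s)<4b\,g_Y^2(s)\quad(0\le s\le L).
\label{SMinput}
\end{equation}

These hold for $\mu_c\ge1$ TeV. At $M_{UV}$ one has $g_Y^2\simeq0.215$, $g_2^2\simeq0.262$ and $Y_t^2\simeq0.151$. Thus $\kappa\simeq0.0186$ and $\kappa L<0.65$, while $h\simeq-0.60$ exceeds the lower limit of $-0.73$. Below $M_{UV}$,
\begin{equation}
16\pi^2\frac{dh}{ds}=6Y_t^2\left(16g_3^2+\tfrac92g_2^2+\tfrac{17}{6}g_Y^2-9Y_t^2\right)-\tfrac{57}{2}g_2^4+\tfrac{41}{2}g_Y^4 .
\end{equation}
This is positive because the SM couplings satisfy $0.57g_2^2\le Y_t^2\le g_3^2$ over this range. So $h$ rises monotonically, reaching about $2.3$ at 1 TeV, whereas $4bg_Y^2>3.5$ throughout.

\medskip\noindent\textbf{Result.} \emph{Fix $L>0$ satisfying Eq.~\eqref{SMinput}, three numbers $r_i\ge1/8$ with $\sum_ir_i^2=6$, and any nonzero complex $3\times3$ matrix $\mathcal Y$. For every sufficiently small $g>0$, the one-loop system \eqref{RG} has a solution with $g'=g$, $Y_M=g\,{\rm diag}(\sqrt{r_i})$ and $Y_D\propto\mathcal Y$ at $M_{UV}$, such that:}
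\begin{enumerate}
\item[(i)] \emph{all six conditions \eqref{BC} hold exactly;}
\item[(ii)] \emph{$\lambda_3>0$ for $0<s<L$, and $\lambda_3$ crosses zero at $s=L$ with $\beta_{\lambda_3}>0$;}
\item[(iii)] \emph{$\lambda_2<0$ at $s=L$;}
\item[(iv)] \emph{the stability conditions \eqref{stable} hold for $0<s<L-O(g^2)$.}
\end{enumerate}
\emph{Its kinetic mixing is $w_U=w_*+O(g^2)$, with $w_*$ given by Eq.~\eqref{wstar}. If instead $Y_D=0$, then for small $g$ and any Majorana spectrum, Eq.~\eqref{BC} keeps $\lambda_3$ positive on $0<s\le L$.}

\medskip
The restriction $r_i\ge1/8$ means $M_i\ge M_{Z'}/4$, and it is needed only for (iii). The proof has six steps.

\medskip\noindent\emph{Step 1: solving the boundary conditions.} Set $\lambda_1=\lambda_2=\lambda_3=0$ at $M_{UV}$. Then $\beta_{\lambda_3}=0$ is equivalent to $P=0$, that is, to $\sum_ir_i^2=6$. Put $n_i=(\mathcal Y^\dagger\mathcal Y)_{ii}$, normalize $\mathcal Y$ by $\sum_ir_in_i=3/4$, and take $Y_D(M_{UV})=g\,w_U\mathcal Y$. This gives
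\begin{equation}
16\,\tr(XK)=12g_m^2g'^2\qquad\text{at }M_{UV},
\label{cancel}
\end{equation}
so $\beta_{\lambda_2}=0$. Finally, $\beta_{\lambda_1}=0$ is solved by choosing
\begin{equation}
6Y_t^4=\tfrac38\left[2g_2^4+(g_2^2+g_Y^2+g_m^2)^2\right]-2\,\tr K^2\qquad\text{at }M_{UV},
\end{equation}
which is a smooth $O(g^2)$ shift of the critical SM value. Thus (i) holds for every $w_U\in[0,w_0]$, and $w_U$ is still free.

\medskip\noindent\emph{Step 2: the weak-coupling limit.} Rescale the variables as
\begin{equation}
(g',g_m,Y_M,Y_D)=g\,(\tilde g',\tilde g_m,\tilde Y_M,\tilde Y_D),\qquad
\lambda_2=g^4\ell_2,\qquad\lambda_3=g^6\ell_3,\qquad P=g^6p .
\end{equation}
Treat $p$ as a separate variable that obeys Eq.~\eqref{betaP} with $p(0)=0$. The right-hand sides of the rescaled equations are polynomials in the variables and in $g^2$, and the initial data are smooth in $(g^2,w_U)$. For small $g$ the solution therefore exists on $[0,L]$ and depends smoothly on $(s,g^2,w_U)$, including at $g=0$.

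At $g=0$ the SM couplings follow the critical trajectory, $\tilde g'$ and $\tilde Y_M$ are constant, and $\tilde Y_D^\dagger\tilde Y_D$ is multiplied by
\begin{equation}
\eta(s)=\exp\left[-\frac1{16\pi^2}\int_0^sh\,ds'\right].
\end{equation}
The equation for $\ell_3$ becomes $16\pi^2d\ell_3/ds=-p$. Differentiating it and using Eqs.~\eqref{wsol} and \eqref{betaP}, we obtain
\begin{align}
(16\pi^2)^2\frac{d^2\ell_3}{ds^2}&=384f(s),\qquad f=b\,\delta^2u^2-D-\tfrac14\bar r\,w_U^2\eta,
\label{l3}\\
16\pi^2\frac{d\ell_2}{ds}&=-12\left(w^2-w_U^2\eta\right)-(h+12\lambda_1)\ell_2 ,
\label{l2}
\end{align}
where the second line is the limit of the portal equation. The whole flavour structure enters through two constants,
\begin{equation}
D=\sum_i\left(\tfrac23r_i^3+2r_i\right)-6-\tfrac{964}{123},\qquad
\bar r=\frac{\sum_ir_i^2n_i}{\sum_ir_in_i}>0 .
\end{equation}

\medskip\noindent\emph{Step 3: bounds on $D$.} We show that
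\begin{equation}
\tfrac16<D<2.42 .
\label{Dbounds}
\end{equation}
For the upper bound, write $\frac23r^3+2r=\frac73r^2+\frac13r(3-2r)(2-r)$. On $[0,\frac32]$ the last term is at most $\frac13\cdot\frac98\cdot2=\frac34$. It is nonpositive on $[\frac32,2]$, and on $[2,\sqrt6]$ it increases to $6\sqrt6-14<\frac34$. Hence $D\le14+\frac94-6-\frac{964}{123}<2.42$ for all $r_i\ge0$ with $\sum_ir_i^2=6$.

For the lower bound, the same constraint gives
\begin{equation}
D=D_0+\sum_i\psi(r_i),\qquad\psi(r)=\tfrac23r(r-\sqrt3)^2,\qquad D_0=8\sqrt3-6-\tfrac{964}{123}>0.018 .
\end{equation}
So $D>0$ for every spectrum. (When the nonzero Majorana couplings are equal, this is the flatland inequality verified in Ref.~\cite{HIO2}.) Order $r_1\le r_2\le r_3$, so that $r_1\le\sqrt2$. The function $\psi$ increases up to $r=1/\sqrt3$ and then decreases up to $r=\sqrt3$. If $1/8\le r_1\le1.3$, then $\psi(r_1)\ge\min\{\psi(1/8),\psi(1.3)\}>0.16$. If $r_1>1.3$, then $r_2<1.47$ and $\psi(r_1)+\psi(r_2)\ge\psi(\sqrt2)+\psi(1.47)>0.16$. In both cases $D>0.178>1/6$.

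\medskip\noindent\emph{Step 4: the singlet coupling.} Integrate Eq.~\eqref{l3} twice from $\ell_3(0)=\ell_3'(0)=0$:
\begin{equation}
\ell_3(L)=\frac{192L^2}{(16\pi^2)^2}\,Q(w_U),\qquad Q(w_U)=A(w_0-w_U)^2-D-Bw_U^2 .
\label{Q}
\end{equation}
Here
\begin{equation}
A=bF(\kappa L),\qquad
F(z)=2\int_0^1\frac{(1-y)\,dy}{(1+zy)^2}=\frac{2[z-\ln(1+z)]}{z^2},\qquad
B=\frac{\bar r}{2L^2}\int_0^L(L-s)\,\eta\,ds>0 .
\end{equation}
The function $F$ is decreasing, so $0.70<F(2/3)\le F(\kappa L)\le1$. Since $bw_0^2=512/123$, Eq.~\eqref{Dbounds} gives $Q(0)>2.91-2.42>0$. Also $Q(w_0)<0$, and $Q'<0$ on $[0,w_0]$. There is therefore exactly one root in this interval, and it is simple:
\begin{equation}
w_*=\frac{Aw_0^2-D}{Aw_0+\sqrt{ABw_0^2+(A-B)D}} .
\label{wstar}
\end{equation}

We next check that $s=L$ is the first zero of $\ell_3$ when $w_U=w_*$. By Eq.~\eqref{SMinput},
\begin{equation}
16\pi^2\frac{d}{ds}\ln\frac{\eta}{u^2}=4bg_Y^2-h>0 .
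\end{equation}
Hence $f/u^2=b\delta^2-D/u^2-\frac14\bar rw_*^2\eta/u^2$ is strictly decreasing. Since $\int_0^L(L-s)f\,ds=0$, the function $f$ changes sign exactly once, from positive to negative. So $\ell_3$ leaves its double zero with positive curvature, is strictly convex up to one inflection point, and is strictly concave after it. It follows that $\ell_3>0$ on $(0,L)$ and $\ell_3'(L)<0$.

Because the root is simple, the implicit function theorem gives $w_U(g^2)=w_*+O(g^2)$ for which $\lambda_3(L)=0$ in the full system \eqref{RG}. Along this branch $\ell_3/[s^2(L-s)]$ extends continuously in $(s,g^2)$ to $0\le s\le L$. It is strictly positive at $g=0$, and so remains positive for small $g$. This proves (ii).

If $Y_D=0$, Eq.~\eqref{cancel} forces $w_U=0$. At $g=0$ the ratio $\ell_3/s^2$ is then a positive multiple of $bw_0^2F(\kappa s)-D$, which is positive on all of $[0,L]$. By continuity this proves the last sentence of the Result, in agreement with the negative finding of Ref.~\cite{Kawana}.

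\medskip\noindent\emph{Step 5: the portal.} By Eq.~\eqref{l2}, $\ell_2(L)$ is negative if $w^2>w_*^2\eta$ for $0<s\le L$. From Eq.~\eqref{Dbounds},
\begin{equation}
Q(4w_0/5)<\frac{bw_0^2}{25}-D=\frac{512}{3075}-D<0 .
\end{equation}
Thus $w_*<4w_0/5$, and $q\equiv(w_0-w_*)/w_*>1/4$. With $z=\kappa s$, Eqs.~\eqref{wsol} and \eqref{SMinput} give $w/w_*=1+qz/(1+z)$ and $\eta\le e^{z/4}$. Therefore
\begin{equation}
\frac12\ln\frac{w^2}{w_*^2\eta}\ \ge\ \ln\left[1+\frac{z}{4(1+z)}\right]-\frac z8 .
\end{equation}
The right-hand side is concave, vanishes at $z=0$, and equals $\ln1.1-1/12>0$ at $z=2/3$. It is therefore positive in between. So $\ell_2(L)<0$ at $g=0$, and (iii) follows by continuity.

\medskip\noindent\emph{Step 6: stability.} By (i), each $\lambda_i/s^2$ is regular at $s=0$. The properties of the critical SM trajectory and Step 4 then give positive constants $c_1,c_2,c_3$, independent of small $g$, such that
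\begin{equation}
\lambda_1\ge c_1s^2,\qquad|\lambda_2|\le c_2g^4s^2,\qquad\lambda_3\ge c_3g^6s^2(L-s)
\end{equation}
on $[0,L]$. Hence $\lambda_2^2<4\lambda_1\lambda_3$ whenever $s>0$ and $L-s>c_2^2g^2/(4c_1c_3)$. This proves (iv) and completes the proof. The remaining interval of length $O(g^2)$ contains the flat direction \cite{GW} along which the symmetries break.

\medskip\noindent\emph{Higher orders and scheme dependence.} Two-loop terms contribute to $\beta_{\lambda_2}$ at $O(g^4)$ and to $\beta_{\lambda_3}$ at $O(g^6)$. They therefore survive the limit $g\to0$, as next-to-leading logarithms, and we have not computed them.

The one-loop system \eqref{RG} is the same whether $\lambda_3$ denotes the effective coupling or the $\overline{\rm MS}$ coupling, but the physical meaning of $\lambda_3(M_{UV})=0$ differs. The one-loop potential has the constants $5/6$ for vectors and $3/2$ for fermions. At $\mu=2g'\varphi$ and $\sum_ir_i^2=6$ it gives
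\begin{equation}
\lambda_3^{\rm eff}=\lambda_3^{\overline{\rm MS}}+\frac{48\,c\,g'^4}{16\pi^2},\qquad
c=\frac23-\frac16\sum_ir_i^2\ln\frac{r_i}{2}.
\end{equation}
The difference matters, because the running part is only $O(g^6)$. Our Result describes the vacuum when Eq.~\eqref{BC} is imposed on $\lambda_3^{\rm eff}$, as it is in Ref.~\cite{Kawana} and as the form of $V_S$ implies.

If the condition is imposed on $\lambda_3^{\overline{\rm MS}}$ instead, the zero of $\lambda_3^{\rm eff}$ follows at leading order from Eq.~\eqref{Q} with
\begin{equation}
D\ \to\ D-\frac{4\pi^2c}{g^2L^2}.
\end{equation}
The root \eqref{wstar} and the sign of the portal persist as long as the shifted value exceeds $1/6$. For example, $r_i=(\frac12,\frac12,\sqrt{11/2})$ has $D=1.62$ and $c=0.64$, so $g\gtrsim0.13$ suffices for $L\simeq33$. Since $g$ cannot then be taken to zero, this statement is a leading-order estimate and is not part of the Result. Its expansion parameter is $a(w)g^2L/8\pi^2\simeq0.06$.

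\section{Phenomenology}

We now work at leading order in $g^2$ and in the logarithms, with the boundary condition on the effective coupling, and identify $L$ with $\ln(M_{UV}/M_{Z'})$. Below $M_{Z'}$ the Higgs mass parameter runs with the same anomalous dimension $h+12\lambda_1$ as the portal. Integrating Eq.~\eqref{l2} gives
\begin{equation}
M_H^2=\frac{3w_*^2I}{16\pi^2}\,g'^2M_{Z'}^2,\qquad
I=\int_0^L\rho(s)\left(\frac{w^2}{w_*^2}-\eta\right)ds>0,
\label{MH}
\end{equation}
where $\rho(s)=\exp[-\int_s^{s_{EW}}(h+12\lambda_1)\,ds'/16\pi^2]$. Equations \eqref{CWmin} and \eqref{l3} give the singlet mass and its mixing angle with the Higgs,
\begin{equation}
m_S^2=-\frac{96\,g'^4M_{Z'}^2}{(16\pi^2)^2}\int_0^Lf\,ds,\qquad
\theta\simeq\frac{|\lambda_2|vv_1}{M_H^2}=\frac{v}{v_1}.
\label{mS}
\end{equation}
For a given flavour structure, $M_{Z'}$ therefore determines $g'$, $g_m$, $v_1$, $m_S$, $\theta$ and the sizes of both neutrino Yukawa matrices.

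The sixth boundary condition links these quantities to the light neutrinos. By Eq.~\eqref{masses}, it reads $\sum_iK_{ii}M_i^2=\frac38g_m^2M_{Z'}^2$, with $K$ and $g_m$ evaluated at $M_{UV}$. Define $\tilde m_i=K_{ii}v^2/2M_i$ at the seesaw scale. Together with Eq.~\eqref{MH} and $\sum_ir_i^2=6$, this yields
\begin{equation}
\sum_i\tilde m_iM_i^3=\frac{\pi^2\eta(L)}{I}\,v^2M_H^2,\qquad\sum_iM_i^4=\frac32M_{Z'}^4 .
\label{sumrule}
\end{equation}
The second relation is familiar from flatland models \cite{HIO2}. The first is the consequence of $\beta_{\lambda_2}(M_{UV})=0$.

In the Casas-Ibarra parametrization \cite{CI}, $\tilde m_i=\sum_j|R_{ij}|^2m_j$, where $m_j$ are the light neutrino masses and $R$ is a complex orthogonal matrix. Since $\sum_i|R_{ij}|^2\ge|\sum_iR_{ij}^2|=1$, the lightest heavy neutrino obeys
\begin{equation}
M_1^3\le\frac{\pi^2\eta(L)\,v^2M_H^2}{I\sum_jm_j}.
\label{bound}
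\end{equation}
The same combination of scales appears in Vissani's naturalness estimate \cite{Vissani} and in the neutrino option \cite{BT,BEHL}. Here it follows from the boundary condition, and the negative sign of the Higgs mass term comes from the gauge loop.

For degenerate heavy neutrinos, $r_i=\bar r=\sqrt2$, $D=0.305$ and $M_i=2^{-1/4}M_{Z'}$, whatever the matrix $\mathcal Y$. A real $R$ saturates Eq.~\eqref{bound}. For complex $R$, the sum $\sum_i\tilde m_i$ takes every larger value. The observed light masses and mixings can thus be reproduced for any heavy mass below the bound. Masses far below it correspond to an approximately conserved lepton number \cite{KS}.

To obtain estimates that can be checked by hand, we set the slowly varying factors $\eta$ and $\rho$ to one. With $z=\kappa L$, we then have $B=\bar r/4$ and
\begin{equation}
I=L\left\{qzF(z)+q^2\left[1-\frac{2\ln(1+z)}{z}+\frac1{1+z}\right]\right\},\qquad
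-\int_0^Lf\,ds=b\,\delta^2L\left[F(z)-\frac1{1+z}\right].
\label{closed}
\end{equation}
Table \ref{points} evaluates these formulas for three $Z'$ masses. The last row saturates Eq.~\eqref{bound} for $\sum_jm_j=0.059$ eV and has $M_i\simeq3\times10^6$ GeV. We estimate that restoring $\eta$, $\rho$ and the finite thresholds would change $g'$ by about 30\%, and $m_S$ and $\theta$ by less than a factor of two.

\begin{table}[h]
\caption{Estimates from Eqs.~\eqref{wstar} and \eqref{MH}--\eqref{closed} for degenerate heavy neutrinos, with $M_{UV}=10^{18}$ GeV, $\kappa=0.0186$, $M_H=125$ GeV and $\eta=\rho=1$.}
\label{points}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$M_{Z'}$ (TeV) & $L$ & $w_*$ & $I$ & $g'$ & $v_1$ (GeV) & $m_S$ (GeV) & $\theta$ & $\sum_i\tilde m_i$\\
\hline\hline
10 & 32.2 & 0.498 & 8.5 & $6.2\times10^{-2}$ & $8.0\times10^4$ & 3.2 & $3\times10^{-3}$ & 1.8 MeV\\
\hline
100 & 29.9 & 0.501 & 7.3 & $6.7\times10^{-3}$ & $7.5\times10^6$ & 0.34 & $3\times10^{-5}$ & 2.1 keV\\
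\hline
3600 & 26.4 & 0.505 & 5.7 & $2.1\times10^{-4}$ & $8.6\times10^9$ & 0.011 & $3\times10^{-8}$ & 0.059 eV\\
\hline
\end{tabular}
\end{table}

In all three cases Eq.~\eqref{wsol} gives $w(L)\simeq0.60$, so the $Z'$ couples to approximately $(B-L)-\frac35Y$. Its decay to heavy neutrino pairs is closed. The squared charges sum to $7.0$ for the SM fermions, and the Higgs doublet adds $0.09$. The branching ratio to each charged lepton flavour is then $0.65/7.09\simeq9\%$, compared with $15\%$ for an unmixed $B-L$ boson.

The light singlet is more accessible than the $Z'$. The first row of Table \ref{points} lies in the region constrained by rare $B$ decays \cite{Winkler}, and the last is subject to cosmological bounds that depend on the thermal history \cite{Ibe}. The middle row falls between the accelerator limits and the supernova and nucleosynthesis limits of Ref.~\cite{Winkler}, which makes it a target for long-lived particle searches. We have not carried out a detailed comparison with these constraints.

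\section{Discussion and Conclusions}

We have shown that all three quartic couplings of a conformal $U(1)'$ model can vanish at the AS transition scale, together with their beta functions, while the $U(1)'$ and EW symmetries break radiatively. The obstruction found in Refs.~\cite{WSSM,Kawana} disappears once the Dirac neutrino Yukawa coupling is retained.

Compared with Ref.~\cite{WSSM}, the solutions satisfy six boundary conditions instead of five and accommodate the calculated sign of the gravity contribution to the portal. They also keep the running potential stable just below $M_{UV}$. All three generations carry the same charges, so there are no tree-level flavour changing $Z'$ couplings. The additional condition fixes the size of $Y_D$ and leads to the sum rule \eqref{sumrule}.

Three limitations remain. First, the existence proof concerns the one-loop equations at small $g'$, and the mass relations have leading-logarithmic accuracy. Second, Eq.~\eqref{BC} is adopted from Refs.~\cite{SW,WSSM} and is not derived from a trans-Planckian flow. Such a derivation would also have to decide which definition of $\lambda_3$ vanishes. Third, the two conditions on $\lambda_1$ require the critical top quark mass of the SM, about $171.1$ GeV. This is $1.9\sigma$ below the pole mass from cross sections and about $5\sigma$ below the Monte Carlo mass \cite{Hiller}. The hidden-sector mechanism does not rely on these two conditions: statements (ii) and (iii) and the four conditions on $\lambda_2$ and $\lambda_3$ hold along any SM trajectory that satisfies Eq.~\eqref{SMinput}.

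\end{document}
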